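\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\M{\mathsf{M}}
\def\bM{\overline{\mathsf{M}}}
\def\sN{\mathsf{N}}
\def\tN{\widetilde{\mathsf{N}}}
\def\sC{\mathsf{C}}
\def\B{\mathbb{B}}
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Global existence on conic manifolds]{A sharp criterion for global existence of the harmonic map heat flow on conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the harmonic map heat flow from an arbitrary conic manifold into a closed manifold is well posed for continuous initial data, and we find its optimal regularity at the tips. We then give a necessary and sufficient condition on the target for all of these flows to be global. For a surface, the condition is the absence of contractible closed geodesics. It also holds for all targets of nonpositive curvature, and for some targets whose universal cover is not convex supporting.
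\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\M$ be the interior of a compact connected manifold of dimension $d=n+1\ge2$ with boundary $\B$. A smooth metric $g$ makes $\M$ a \emph{conic manifold} if
$$
g=dx^2+x^2g_\B(y)\quad\text{on a collar }(0,1]\times\B .
$$
We extend $x$ smoothly, with $x>1$ off the collar. The metric completion $\bM$ has one additional point, called a \emph{tip}, for each component of $\B$.

Let $\sN\subset\R^L$ be a closed connected Riemannian manifold with second fundamental form $A$. The harmonic map heat flow
\begin{equation}\label{HHF}
\partial_tu-\Delta u=A(u)(\nabla u,\nabla u),\qquad u(0)=u_0,
\end{equation}
is the negative gradient flow of $E(u)=\frac12\int_\M|\nabla u|^2dv_g$. By a \emph{solution} on $[0,T)$ we mean a map $u\in C(\bM\times[0,T),\sN)$ which is smooth on $\M\times(0,T)$ and satisfies \eqref{HHF}.

For closed domains, J.~Eells and J.~H.~Sampson \cite{ES} proved global existence when $\sN$ has nonpositive curvature. F.~Lin and C.~Wang \cite{LW} replaced this hypothesis by the absence of harmonic and quasi-harmonic spheres. Recently J.~Li and L.~Sun \cite{LS} verified the latter condition whenever the universal cover $\tN$ is \emph{convex supporting}, that is, every compact set has a neighbourhood carrying a function with positive definite Hessian. For general targets the flow can blow up \cite{CD}.

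Harmonic maps from conic spaces and polyhedra are studied in \cite{CR,EF,DM}. For CAT(0) targets there is a weak flow \cite{May}, and B.-X.~Han, H.-C.~Zhang and X.-P.~Zhu \cite{HZZ} have shown that on RCD domains it is locally Lipschitz. A conic manifold is in general not such a domain: for $n\ge2$, its Ricci curvature is bounded below only if ${\rm Ric}_\B\ge(n-1)g_\B$. Y.~Shao and C.~Wang \cite{SW} treated \eqref{HHF} on conic manifolds by maximal regularity. Their short time existence theorem asks for data in a Mellin Sobolev space of order greater than $2-2/p$, with conditions linking $p$, the weight and the spectrum of $\B$. Their global theorem asks in addition for $\nabla u_0\in L_\infty$ and nonpositive curvature.

Our first result needs none of these assumptions. Let $\lambda_1<0$ be the largest nonzero eigenvalue of $\Delta_\B$, and put
$$
\nu_1=-\tfrac{n-1}2+\sqrt{\big(\tfrac{n-1}2\big)^2-\lambda_1},\qquad \nu=\min\{\nu_1,2\}.
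$$

\begin{theorem}\label{T1}
For every conic manifold $\M$ and every $u_0\in C(\bM,\sN)$, \eqref{HHF} has a unique solution on a maximal interval $[0,T_{\max})$, $T_{\max}>0$. It depends continuously on $u_0$ in the uniform norm. On compact subintervals of $(0,T_{\max})$,
\begin{equation}\label{sharp}
|\partial_tu|\le C,\qquad |\nabla^ku|\le C_k\,x^{\nu-k}\quad(k\ge1).
\end{equation}
For every $\M$, and every $\sN$ of positive dimension, the exponent $\nu$ is optimal.
\end{theorem}

In particular, for $t>0$ the map $u(t)$ belongs, up to its values at the tips, to the space $\mathcal H^{k,\gamma+2}_p$ of \cite{SW} for all $k$ and $p$, as soon as $\gamma+2-\frac{n+1}2<\nu$.

Let $\sC=(0,\infty)\times\B$ be the infinite cone over any closed connected Riemannian manifold $\B$ of dimension at least two, and let $\cL=\Delta-\frac x2\partial_x$. In analogy with \cite{LW}, we call a smooth map $V:\sC\to\sN$ a \emph{quasi-harmonic cone} if
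\begin{equation}\label{QH}
\cL V+A(V)(\nabla V,\nabla V)=0,
\end{equation}
$V$ is continuous at the tip, and $x|\nabla V|$ is bounded and tends to $0$ at the tip. Equation \eqref{QH} says that $V(z/\sqrt{-t})$ solves the flow for $t<0$. Consider the following two conditions.
\begin{itemize}
\item[(L1)] Every null-homotopic harmonic map from a closed connected Riemannian manifold into $\sN$ is constant.
\item[(L2)] Every quasi-harmonic cone in $\sN$ is constant.
\end{itemize}

\begin{theorem}\label{T2}
For a closed manifold $\sN$, the following are equivalent.
\begin{itemize}
\item[(i)] $T_{\max}=\infty$ for every conic manifold $\M$ and every $u_0\in C(\bM,\sN)$.
\item[(ii)] $\sN$ satisfies {\rm(L1)} and {\rm(L2)}.
\end{itemize}
If they hold, then \eqref{sharp} holds uniformly on $[1,\infty)$, and every sequence $t_k\to\infty$ has a subsequence along which $u(t_k)$ converges, in $C(\bM)$ and $C^\infty_{loc}(\M)$, to a harmonic map homotopic to $u_0$. If $\sN$ has nonpositive curvature, then $u(t)$ converges as $t\to\infty$.
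\end{theorem}

\begin{cor}\label{C}
{\rm(a)} Suppose that for every compact $K\subset\tN$ there is a vector field $Y$ with $\langle\nabla_\xi Y,\xi\rangle>0$ for all nonzero $\xi\in T\tN|_K$. Then {\rm(i)} holds. This covers all $\sN$ with convex supporting $\tN$, and all closed aspherical $3$-manifolds modelled on a Thurston geometry. Among the latter, the quotients of ${\rm Nil}$ do not have convex supporting $\tN$.

{\rm(b)} If $\dim\sN=2$, then {\rm(i)} holds if and only if $\sN$ has no nonconstant contractible closed geodesic.
\end{cor}

The implication (ii)$\Rightarrow$(i) holds for closed domains as well, with the same proof. In the converse, the domain is built from the map that violates (ii). We do not characterize global existence on one fixed $\M$, and we do not know whether (L1) implies (L2) when $\dim\sN\ge3$.

There are two main difficulties. First, $\nabla u$ is unbounded when $\nu<1$, even for smooth data, so the Bochner method is not available. Second, a map violating (L1) gives a blow-up profile which is discontinuous at the tip, has no symmetry and may be degenerate. We construct the singular solution by a topological choice of finitely many modes. Arguments of this kind are used in \cite{BS} for equivariant maps into spheres, and in \cite{Sto,LZ} for smooth shrinkers of other flows. Ours takes place in the energy space, and so needs no description of the solution near the tip.

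Sections~\ref{S2} and \ref{S3} contain the function spaces and the linear estimates. Theorem~\ref{T1} is proved in Section~\ref{S4}, the two directions of Theorem~\ref{T2} in Sections~\ref{S5} and \ref{S6}, and Corollary~\ref{C} in Section~\ref{S7}.

\textbf{Notations:}

Points of $\M$ or $\sC$ are written $z=(x,y)$, and $rz=(rx,y)$. At a fixed tip with link $\B'$, we put $Q_r(t_0)=(0,r)\times\B'\times(t_0-r^2,t_0]$ and $Q_r=Q_r(0)$. The space of smooth functions that are constant near each tip is $\cD$. We fix a cut-off function $\omega$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$, and we fix $\alpha=\nu/3$.

By composing with the tangential projection, we regard $A(p)$ as a bilinear map $\R^L\times\R^L\to(T_p\sN)^\perp$. Since its values are normal,
\begin{equation}\label{normal}
|(p-q)\cdot A(p)(\xi,\xi)|\le C_\sN|p-q|^2|\xi|^2,\qquad p,q\in\sN.
\end{equation}
Balls of radius $cx(z)$ about $z$ have bounded geometry after rescaling. \emph{Interior estimates} are the usual parabolic $L_p$ and Schauder estimates in such balls.

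\section{\bf Function spaces on conic manifolds}\label{S2}

\subsection{\bf Spaces for the initial value problem}
Let $P_t$ be the minimal heat semigroup of $\M$, and let $Sf(t)=\int_0^tP_{t-s}f(s)\,ds$. Exhaustion by Dirichlet problems shows that
\begin{equation}\label{minimal}
b\ge0,\quad(\partial_t-\Delta)b\ge f\ge0\quad\Longrightarrow\quad Sf\le b.
\end{equation}
Let $\Omega=t^{-1/2}\max\{1,\sqrt t/x\}^{1-\alpha}$. For $T\le1$, with suprema over $\M\times(0,T]$, define
$$
\|f\|_{Y_T}=\sup\Omega^{-2}|f|+\sup S|f|,\qquad [v]_T=\sup\Omega^{-1}|\nabla v|+\sup\big(S|\nabla v|^2\big)^{1/2}.
$$
Then $\|\,|\nabla v||\nabla w|\,\|_{Y_T}\le[v]_T[w]_T$ and $\|1\|_{Y_T}\le2T$. These are conic variants of the norms used for rough data in \cite{KL,Wang}.

\subsection{\bf Gaussian spaces}
On a cone $\sC$ let $d\mu=e^{-x^2/4}dv$, so that $\cL=\dv_\mu\nabla$. We write $\|\cdot\|$ for the norm of $L_2(\mu)$, and $H^1_\mu$ for the completion of $C_c^\infty(\sC)$ under $\|w\|_1^2=\|w\|^2+\|\nabla w\|^2$.

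Let $n\ge2$. A cut-off argument shows that $H^1_\mu$ contains every bounded smooth function of finite norm. Integrating $\dv_\mu(x^{-1}\partial_x)=(n-1)x^{-2}-\frac12$ and $\dv_\mu(x\partial_x)=n+1-\frac{x^2}2$ against $|w|^2$ gives
\begin{equation}\label{Hardy}
\|w/x\|+\|xw\|\le C_n\|w\|_1 .
\end{equation}
By \eqref{Hardy} and Rellich's theorem, $H^1_\mu$ embeds compactly in $L_2(\mu)$.

\section{\bf The Laplace-Beltrami operator}\label{S3}

For \emph{bounded} subsolutions of $\partial_t-\Delta+q$ with $q\ge0$, the maximum principle holds with no condition at the tips. Indeed, let $G\ge0$ be smooth and equal near the tips to $x^{1-n}$, or to $-\log x$ if $n=1$. Then $\Delta G\le C$, so we may subtract $\varepsilon(G+Ct)$ and let $\varepsilon\to0$. In particular $P_t\psi=\psi+S\Delta\psi$ for $\psi\in\cD$.

\begin{lem}\label{tip}
Let $0<\beta\ne\nu$, $\sigma=\min\{\beta,\nu\}$ and $r\le1$. Suppose that $|v|\le K$ and $|(\partial_t-\Delta)v|\le Kr^{-\beta}x^{\beta-2}$ on $Q_r$. Then
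$$
x|\nabla v|\le CK(x/r)^\sigma\quad\text{on }Q_{r/2}.
$$
If $\sigma<1$, then also $|v(z,t)-v(z,t')|\le CK(|t-t'|/r^2)^{\sigma/2}$ on $Q_{r/2}$.
\end{lem}

\begin{proof}
We may take $r=K=1$. It suffices to prove that $\osc_{Q_s}v\le Cs^\sigma$, since the same bound on time translates, together with interior estimates, gives both assertions.

(i) Suppose first that $(\partial_t-\Delta)v=0$. The average $\bar v$ of $v$ over $\B'$ is a bounded radial caloric function on a punctured cylinder in $\R^{n+1}\times\R$. Its singularity is removable, so $\osc_{Q_s}\bar v\le Cs^2$. Where it is positive, $m=\|v-\bar v\|_{L_2(\B')}$ satisfies
$$
m_t\le m_{xx}+\tfrac nx\,m_x-\nu(\nu+n-1)x^{-2}m,
$$
because $-\lambda_1=\nu_1(\nu_1+n-1)$. Put $R=x^2+2\nu(t+1)$ and $\phi=R^{-\nu/2}$. Then
$$
\phi_t-\phi_{xx}-\tfrac{n+2\nu}x\phi_x\ge\nu(n-1)R^{-\nu/2-1}\ge0,
$$
so $x^\nu\phi$ is a supersolution of the inequality for $m$. It equals $1$ at $t=-1$ and is bounded below on $x=1$. Hence $m\le Cx^\nu$ for $t\ge-\frac12$. Interior estimates give $|v-\bar v|\le Cx^\nu$ on $Q_{1/2}$, and thus $\osc_{Q_s}v\le Cs^\nu$.

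(ii) In general let $f=(\partial_t-\Delta)v$. For $\rho=2^{-k}$, $k\ge1$, let $v_k=S(f1_{Q_\rho\setminus Q_{\rho/2}})$, with initial time $-\rho^2$, and let $v_k=0$ before that time. By \eqref{minimal} with
$$
b=C\rho^\beta(2+t/\rho^2)-\frac{x^\beta\,\omega(x/4\rho)}{\beta(\beta+n-1)},
$$
we have $|v_k|\le C2^{-k\beta}$. Now $v_k$ is caloric in $Q_{\rho/2}$, and $v-\sum v_k$ is caloric in $Q_{1/2}$. So (i) gives
$$
\osc_{Q_s}v\le Cs^\nu+C\sum_k2^{-k\beta}\min\{1,(2^ks)^\nu\}\le Cs^\sigma.\qedhere
$$
\end{proof}

\begin{lem}\label{linear}
The function $v=P_tv_0+Sf$ is continuous on $\bM\times(0,T]$, and
$$
\|v\|_\infty+[v]_T\le C(\|v_0\|_\infty+\|f\|_{Y_T}),
$$
with $C$ independent of $T\le1$.
\end{lem}

\begin{proof}
Let $\|v_0\|_\infty+\|f\|_{Y_T}=1$, so that $|v|\le1$. The function $b=1-v^2+2S|f|$ satisfies $(\partial_t-\Delta)b\ge2|\nabla v|^2$. Hence $2S|\nabla v|^2\le3$ by \eqref{minimal}. For $r=\sqrt t/2$ we have $|f|\le Cr^{-\alpha}x^{\alpha-2}$ on $Q_r(t)$. Lemma~\ref{tip} gives the continuity, and $|\nabla v|\le C\Omega$ where $x<r/2$. Where $x\ge r/2$, we use interior estimates at scale $r$.
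\end{proof}

\section{\bf Short time existence of the harmonic map heat flow}\label{S4}

\subsection{\bf Existence}
Let $\pi:\R^L\to\R^L$ be smooth, compactly supported and equal near $\sN$ to the nearest point projection. Put $F(u)=-\partial^2\pi(u)(\nabla u,\nabla u)$. For $\sN$-valued $u$, this is the right side of \eqref{HHF}. We have $\|F(u)\|_{Y_T}\le C[u]_T^2$ and
$$
\|F(u)-F(v)\|_{Y_T}\le C([u]_T+[v]_T)[u-v]_T+C[u]_T^2\|u-v\|_\infty .
$$
Let $\theta(T)=\sup_{t\le T}\|P_tu_0-u_0\|_\infty+[P_tu_0]_T$. By Lemma~\ref{linear}, for each $\psi\in\cD$,
$$
\theta(T)\le C\big(\|u_0-\psi\|_\infty+\sqrt T\|\nabla\psi\|_\infty+T\|\Delta\psi\|_\infty\big).
$$
So $\theta(T)\to0$ as $T\to0$, uniformly for $u_0$ in a compact subset of $C(\bM,\sN)$.

Fix a small $\varepsilon$, and then $T$ with $\theta(T)<\varepsilon/2$. By Lemma~\ref{linear}, $u\mapsto P_tu_0+SF(u)$ is a contraction of $\{\|u-u_0\|_\infty+[u]_T\le\varepsilon\}$. Its fixed point $u$ is Lipschitz in $u_0$, continuous on $\bM\times(0,T]$, and smooth on $\M\times(0,T]$. Absorbing the quadratic term gives
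$$
\|u(t)-u_0\|_\infty+[u]_t\le2\theta(t),\qquad t\le T,
$$
so $u$ is continuous at $t=0$.

The vector $(\partial_t-\Delta)(u-\pi(u))=-\partial\pi(u)F(u)$ is tangent to $\sN$ at $\pi(u)$, hence orthogonal to $u-\pi(u)$. So $|u-\pi(u)|^2$ is a bounded subsolution with zero initial value. Thus $u$ takes values in $\sN$ and solves \eqref{HHF}.

If $u_0\in\cD$, then $[u]_t\le C\sqrt t$. The formula $u-u_0=S(\Delta u_0+F(u))$ then gives $|\nabla(u-u_0)|\le Ct\,\Omega\le C\sqrt t\,x^{\alpha-1}$. Hence
\begin{equation}\label{H1}
u(t)\to u_0\quad\text{in }H^1(\M)\text{ as }t\to0,\quad\text{if }u_0\in\cD .
\end{equation}

\subsection{\bf Uniqueness}
Let $u$ be any solution. Given a small $\varepsilon>0$, choose $\psi\in\cD$ with $|u-\psi|\le\varepsilon$ for small $t$. For these times,
$$
(\partial_t-\Delta)|u-\psi|^2\le-\tfrac12|\nabla u|^2+C_\psi ,
$$
so $S|\nabla u|^2\le2\varepsilon^2+2C_\psi t$ by \eqref{minimal}. Thus $S|\nabla u|^2\to0$ uniformly as $t\to0$.

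If $v$ is a second solution with the same datum, then by \eqref{normal} the function $w=|u-v|^2$ satisfies $(\partial_t-\Delta)w\le C(|\nabla u|^2+|\nabla v|^2)w$. The maximum principle yields $w\le C\|w\|_\infty S(|\nabla u|^2+|\nabla v|^2)$. So $w=0$ for a short time, and by continuation for all time.

Iterating the local construction gives continuous dependence on compact subintervals of $[0,T_{\max})$. It also shows that
\begin{equation}\label{cont}
T_{\max}=\infty\quad\text{if }\{u(t):t<T_{\max}\}\text{ is precompact in }C(\bM,\sN).
\end{equation}

\subsection{\bf Optimal regularity}\label{S4.3}
We work on compact intervals of positive times, shrinking them slightly at each step. We know that $|\nabla u|\le Cx^{\alpha-1}$. Lemma~\ref{tip}, first with $\beta=2\nu/3$ and then with $\beta=4\nu/3$, improves this to $|\nabla u|\le Cx^{\nu-1}$. Interior estimates give the higher derivatives in \eqref{sharp}.

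The difference $w=u(t)-u(t-h)$ satisfies
$$
|(\partial_t-\Delta)w|\le C(x^{2\alpha-2}|w|+x^{\alpha-1}|\nabla w|).
$$
Interior estimates give $x|\nabla w|\le C\sup|w|$, so the right side is at most $Cx^{\alpha-2}\sup|w|$. By Lemma~\ref{tip}, $w$ is $C^{\alpha/2}$ in time, with norm at most $C\sup|w|$. Hence, if $u$ is $C^s$ in time uniformly in $z$, its second differences in time are $O(h^{s+\alpha/2})$. After finitely many steps the exponent exceeds $1$, and $\partial_tu$ is bounded.

To see that $\nu$ is optimal, let $h=x^\nu e(y)$ with $\Delta_\B e=\lambda_1e$, $e\neq0$, if $\nu_1\le2$. Otherwise let $h=x^2+2(n+1)t$. Put $v=P_t(\omega h(\cdot,0))$. The function $v-\omega h$ is $O(t)$, and its extension by zero to $t<0$ is caloric near the tips. Lemma~\ref{tip} gives $|\nabla(v-h)|\le Ctx^{\nu-1}$ there. If $\gamma:\R\to\sN$ is a unit speed geodesic, then $u=\gamma\circ v$ solves \eqref{HHF}, and $\sup_y|\nabla u|\ge cx^{\nu-1}$ for small $x$ and $t$. This completes the proof of Theorem~\ref{T1}.

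\begin{remark}
Smoother data do not help. Take a surface of revolution with cone angle $4\pi$, so that $\nu=\frac12$. Let $v(0)=a_0\cos\vartheta$, where $\vartheta$ is the angle of rotation and $0\le a_0\in C_c^\infty(\M)$ is rotationally invariant and nonzero. Then $v=a\cos\vartheta$ with $a>0$ for $t>0$. Near the tip, $x^{-1/2}a$ is a bounded positive radial caloric function on $\R^3$, so it has a positive limit as $x\to0$. Thus $\gamma\circ v$ is not Lipschitz for any $t>0$. In particular, the weights allowed by condition (A) of \cite{SW}, which would force $u-u({\rm tip})=o(x)$ for almost all $t$, cannot be attained in general.
\end{remark}

\section{\bf Global existence of the harmonic map heat flow}\label{S5}

We use three classical facts.
\begin{itemize}
\item ($\varepsilon$-regularity \cite{Str,CS}.) If a smooth solution has $r^{-d}\iint|\nabla u|^2$ sufficiently small on a backward parabolic cylinder of radius $r$ with bounded geometry, then $|\nabla u|\le C/r$ on the cylinder of radius $cr$ with the same vertex.
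\item (\cite{SU}.) A harmonic map $\R^2\setminus\{0\}\to\sN$ of finite energy extends to a harmonic map $S^2\to\sN$.
\item (Lyusternik--Fet, see \cite{Kli}.) If $\pi_2(\sN)\neq0$, then $\sN$ has a nonconstant contractible closed geodesic.
\end{itemize}
By the last fact, (L1) implies $\pi_2(\sN)=0$. So under (L1) \emph{every} harmonic map $S^2\to\sN$ is constant.

\subsection{\bf Monotonicity at a tip}
Let $u$ be a solution on $[0,T)$, $T=T_{\max}$. By \eqref{sharp}, the boundary terms in the following integrations by parts are $O(x^{n+\nu-1})$ and vanish at the tips. First, $\frac d{dt}E(u)=-\int|\partial_tu|^2$ for $t>0$. Next fix a tip, with cone $\sC$, and a number $t_0$, possibly larger than $T$. For $\tau\ge0$ with $t_0-e^{-\tau}\in(0,T)$, put
\begin{equation}\label{ss}
U(z,\tau)=u(e^{-\tau/2}z,t_0-e^{-\tau}),\qquad\chi=\omega(e^{-\tau/2}x).
\end{equation}
Then $\partial_\tau U=\cL U+A(U)(\nabla U,\nabla U)$. Multiply by $\chi^2\partial_\tau U$ and integrate with respect to $\mu$. On the support of the derivatives of $\chi$, the Gaussian weight is at most $\exp(-e^\tau/64)$. Therefore, as long as $E(u)\le E_0$,
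\begin{equation}\label{mono}
\frac d{d\tau}\|\chi\nabla U\|^2\le-\|\chi\partial_\tau U\|^2+CE_0e^{-3\tau}.
\end{equation}
This is Struwe's formula \cite{Str}, centred at the tip. For $r=e^{-\tau/2}$ we write
$$
\Theta(t_0,r)=\|\chi\nabla U\|^2=r^{2-d}\int\omega^2|\nabla u|^2(\cdot,t_0-r^2)\,e^{-x^2/4r^2}dv_g .
$$
Thus $\Theta(t_0,r)+CE_0r^6$ is nondecreasing in $r$.

Fix $t_1\in(0,T)$. The choice $t_0=t+r^2$ bounds $r^{2-d}\int_{x<2r}|\nabla u(t)|^2$, uniformly for $t\in[t_1/2,T)$. The local monotonicity formula \cite{CS}, in balls of radius comparable to $x(z)$, then gives
\begin{equation}\label{Morrey}
r^{2-d}\int_{B_r(z)}|\nabla u(t)|^2\le\Lambda
\end{equation}
for all $z\in\M$, $r\le cx(z)$ and $t\in[t_1,T)$.

\subsection{\bf The estimate away from the tips}
For the rest of this section we assume (L1) and (L2). The next proposition can also be obtained from the dimension reduction of \cite{LW}, as refined in \cite[Lemma~3.1]{LS}. We give a direct proof. Its last step is the bubbling argument of \cite{Lin,LW}.

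\begin{prop}\label{Liouville}
Let $u:\R^d\times(-\infty,0]\to\sN$ be a smooth solution with bounded gradient which satisfies \eqref{Morrey} for all $z,r,t$. Then $u$ is constant.
\end{prop}

\begin{proof}
For $P=(z_P,t_P)$ let $X_P=(z-z_P)\cdot\nabla+2(t-t_P)\partial_t$ and
$$
\Theta_u(P,r)=r^{2-d}\int|\nabla u|^2(z,t_P-r^2)\,e^{-|z-z_P|^2/4r^2}dz .
$$
By \cite{Str}, the increments of $\Theta_u(P,\cdot)$ are integrals of $|X_Pu|^2$ against a positive continuous weight on $\{t<t_P\}$. The bound \eqref{Morrey} controls all Gaussian tails uniformly. Comparing two weights on one time slice shows that $\lambda(u)=\lim_{r\to\infty}\Theta_u(P,r)$ does not depend on $P$. It is invariant under translations and dilations, and lower semicontinuous under smooth local convergence.

Suppose that there are nonconstant solutions as in the statement, and let $\lambda_*$ be the infimum of $\lambda$ over them. A minimizing sequence can be normalized by $|\nabla u|\le1$ and $|\nabla u(0,0)|\ge\frac12$. So the infimum is attained by some $u$, and $\lambda_*>0$.

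Let $u_k(z,t)=u(kz,k^2t)$. By \eqref{Morrey} and the local energy inequality, $\nabla u_k$ and $\partial_tu_k$ are bounded in $L_{2,loc}$. After passing to a subsequence, $|\nabla u_k|^2dz\,dt$ converges to a measure $m$, and there is a closed set $\Sigma\subset\R^d\times(-\infty,0]$, containing $0$, with two properties. Off $\Sigma$, $u_k$ converges smoothly to a solution $v$. Each $P\in\Sigma$ is a limit of points $P_k$ with $|\nabla u_k(P_k)|\to\infty$. We claim that
\begin{equation}\label{claim}
X_Pu_k\to0\quad\text{in }L_{2,loc}(\{t<t_P\})\quad\text{for every }P\in\Sigma .
\end{equation}
By the usual point selection, we may assume that the rescalings of $u_k$ at $P_k$ by $|\nabla u_k(P_k)|^{-1}$ subconverge to a nonconstant solution with gradient at most $2$. This solution has $\lambda\ge\lambda_*$. As $\Theta_{u_k}\le\lambda_*$, monotonicity gives $\Theta_{u_k}(P_k,r)\to\lambda_*$ for every $r>0$. This implies \eqref{claim}.

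Let $W$ be the span of $\{z_P:P\in\Sigma\}$, and let $j=\dim W^\perp$.

\emph{Case 1: $\Sigma\subset\{t=0\}$.} Then $v$ is smooth for $t<0$, and $\Theta_v(0,1)=\lambda_*$. By \eqref{claim}, $v$ is self-similar and invariant along $W$. So $V=v(\cdot,-1)|_{W^\perp}$ is a nonconstant solution of \eqref{QH} on $\R^j$. Since $v$ is smooth on $(W^\perp\times(-\infty,0])\setminus\{0\}$, self-similarity bounds $|z||\nabla V|$. Testing \eqref{QH} with $z\cdot\nabla V$ gives $\int(j-2-\frac12|z|^2)|\nabla V|^2d\mu=0$, so $j\ge3$. This contradicts (L2).

\emph{Case 2: some point of $\Sigma$ has $t_P<0$.} Choose finitely many points of $\Sigma$, including this one, such that their $z_P$ span $W$. Let $t_*$ be the least of their times. We work in $\{t<t_*\}$. For a test function $\psi$,
\begin{equation}\label{inv}
\iint\psi\,(X_P+2)|\nabla u_k|^2=-2\iint(\nabla\psi\cdot\nabla u_k+\psi\,\partial_tu_k)\cdot X_Pu_k .
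\end{equation}
Hence $X_Pv=0$ and $(X_P+2)m=0$ for the chosen points and for $P=0$. We have
$$
X_0-X_P=z_P\cdot\nabla+2t_P\partial_t,\qquad[X_0-X_P,X_0]=z_P\cdot\nabla+4t_P\partial_t .
$$
It follows that $v$ and $m$ are invariant along $W\times\R$, a set which contains $\Sigma$.

So $v$ is a harmonic map on $W^\perp\setminus\{0\}$, homogeneous of degree zero. If $j\ge2$, its restriction to the unit sphere is a uniform limit of null-homotopic maps, and is constant by (L1). For every $j$, then, $\nabla v=0$ off $W\times\R$, and $m$ is a multiple of Lebesgue measure on $W\times\R$. The multiple is positive because $\lambda_*>0$. Now $(X_0+2)m=(2-j)m$ forces $j=2$. As $m$ is singular, $(0,t)\in\Sigma$ for all $t<t_*$. Therefore \eqref{claim} gives
$$
f_k:=|\partial_tu_k|^2+|\nabla_Wu_k|^2\to0\quad\text{in }L_{1,loc}.
$$

Write $D_r(\zeta)$ for discs in $W^\perp$ and $I_r(q)$ for parabolic balls in $W\times\R$. Note that $|I_r|=cr^d$. The weak type estimate for the maximal function gives points $q_k$, in a fixed compact subset of $W\times(-\infty,t_*-2)$, with
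\begin{equation}\label{maximal}
\sup_{r\le1}\ r^{-d}\iint_{D_2(0)\times I_r(q_k)}f_k\to0 .
\end{equation}
Consider $\max_{|\zeta|\le1}r^{-d}\iint_{D_r(\zeta)\times I_r(q_k)}|\nabla u_k|^2$. For fixed $k$, it tends to $0$ with $r$. For fixed $r$, its lower limit in $k$ is at least a positive constant independent of $r$. For a small $\varepsilon_1$, let $r_k$ be the least radius at which it equals $\varepsilon_1$, and let the maximum be attained at $\zeta_k$. Then $r_k\to0$, and $\zeta_k\to0$ by the smooth convergence off $\Sigma$.

Rescale $u_k$ at $(\zeta_k,q_k)$ by $r_k$. By \eqref{maximal} and the analogue of \eqref{inv} for constant vector fields, the limiting energy measure is invariant along $W\times\R$. So it gives mass at most $\varepsilon_1$ to every set $D_1(\zeta)\times I_1(q)$. By $\varepsilon$-regularity, the rescaled maps subconverge smoothly. The limit is a nonconstant harmonic map $\R^2\to\sN$, of finite energy by \eqref{Morrey}. It extends to $S^2$, which is impossible.
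\end{proof}

We return to the solution $u$ on $\M$, and claim that for every $t_1\in(0,T)$
\begin{equation}\label{typeI}
x|\nabla u|+x^2|\nabla^2u|\le C\quad\text{on }\M\times[t_1,T).
\end{equation}
By interior estimates it is enough to bound $x|\nabla u|$. If it is unbounded, let $T_k\uparrow T$, and let $(z_k,s_k)$ maximize it on $\M\times[t_1,T_k]$. The maximum exists by \eqref{sharp}. The rescalings at $(z_k,s_k)$ by $|\nabla u(z_k,s_k)|^{-1}=o(x(z_k))$ subconverge to a solution on $\R^d\times(-\infty,0]$ with $|\nabla u|\le1=|\nabla u(0,0)|$. In view of \eqref{Morrey}, this contradicts Proposition~\ref{Liouville}.

\subsection{\bf The estimate at the tips}

\begin{lem}\label{eps}
There are $\varepsilon_0,C>0$ with the following property. If $r\le1$, $r^2<t_0<T$ and $x|\nabla u|\le\varepsilon_0$ on $Q_r(t_0)$, then $x|\nabla u|\le C(x/r)^\alpha$ on $Q_{r/2}(t_0)$.
\end{lem}

\begin{proof}
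Normalize the cylinder to $Q_1$. Put $\varrho=\min\{1-x,\sqrt{t+1}\}$ and $K=\sup_{Q_1}(\varrho/x)^\alpha x|\nabla u|$. By \eqref{sharp}, $K$ is finite. Points with $x\ge\varrho/8$ contribute at most $8\varepsilon_0$ to $K$. If $(z,t)$ is any other point and $\rho=\varrho(z,t)$, then $\varrho\ge\rho/2$ on $Q_{\rho/4}(t)$. There we have $|(\partial_t-\Delta)u|\le C\varepsilon_0K\rho^{-\alpha}x^{\alpha-2}$. Lemma~\ref{tip} now gives $K\le C+C\varepsilon_0K$, and we take $C\varepsilon_0\le\frac12$.
\end{proof}

Our goal is the estimate
\begin{equation}\label{goal}
|\nabla u|\le Cx^{\alpha-1}\quad\text{on }\M\times[t_1,T).
\end{equation}

\emph{The case $n=1$.} By Lemma~\ref{eps} and \eqref{typeI}, it suffices to rule out points $(z_k,t_k)$ with $s_k=x(z_k)\to0$ and $s_k|\nabla u(z_k,t_k)|\ge\varepsilon_0$. Given such points, the maps $u(s_kz,t_k+s_k^2t)$ subconverge smoothly on $\sC\times(-\infty,0]$ to a nonconstant solution. In dimension two, $E$ and $\iint|\partial_tu|^2$ are scale invariant, and the latter tends to $0$ on shrinking time intervals. So the limit is a harmonic map of finite energy. As $\sC$ is conformal to $\R^2\setminus\{0\}$, we obtain a nonconstant harmonic $2$-sphere, a contradiction.

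\emph{The case $n\ge2$.} Now $x^{-2}$ is integrable at the tip. We first show that there are $\varepsilon_2,\delta,r_0>0$ such that, for $t\in[t_1/2,T)$ and $r\le r_0$,
\begin{equation}\label{eps2}
\Theta(t,r)\le\varepsilon_2\quad\Longrightarrow\quad x|\nabla u|\le C(x/r)^\alpha\ \text{ on }Q_{\delta r}(t).
\end{equation}
Let $(z,t')\in Q_{2\delta r}(t)$, $s=x(z)$ and $t''=t'+s^2$. The quantities $\Theta(t,r)$ and $\Theta(t'',\sqrt{r^2+t''-t})$ are integrals over the same time slice. By \eqref{typeI} they differ by at most $C\delta^2$. For small $\delta$ and $r_0$, monotonicity gives $\Theta(t'',s)\le3\varepsilon_2$. This is an integral at time $t'$, so the bound on $\nabla^2u$ yields $s|\nabla u(z,t')|\le\varepsilon_0$ if $\varepsilon_2$ is small. Lemma~\ref{eps} proves \eqref{eps2}.

If \eqref{goal} fails, then at some tip there are $t_k\in[t_1,T)$ and $r_k\to0$ with $\Theta(t_k,r_k)>\varepsilon_2$. The functions $\Theta(t_k,\cdot)$ are uniformly bounded and almost monotone. Hence there are intervals $[s_k/K_k,K_ks_k]\subset[r_k,\sqrt{r_k}]$, with $K_k\to\infty$, on which their oscillation tends to $0$. By \eqref{typeI} and \eqref{mono}, the maps $u(s_kz,t_k+s_k^2t)$ subconverge smoothly on $\sC\times(-\infty,0)$ to a solution
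$$
v(z,t)=V(z/\sqrt{-t}),\qquad x|\nabla V|\le C .
$$
Define $\Theta_v$ like $\Theta$, without the cut-off. By dominated convergence, $\Theta_v$ is the limit of the rescaled quantities for $u$. So it satisfies the integrated form of \eqref{mono} with no error term. Also $\Theta_v(0,1)\ge\varepsilon_2$, so $V$ is not constant.

Suppose that $\Theta_v(-1,r)<\varepsilon_2$ for some $r$. Then \eqref{eps2}, at time $t_k-s_k^2$ and radius $rs_k$, gives $x|\nabla V|\le Cx^\alpha$ near the tip. So $V$ is a quasi-harmonic cone, contrary to (L2).

Thus $\Theta_v(-1,r)\ge\varepsilon_2$ for all $r$. By monotonicity, the maps $v(\rho z,-1+\rho^2t)$ subconverge as $\rho\to0$ to a nonconstant self-similar solution. It is independent of $t$, because $|\partial_tv|=|x\partial_xv|/2|t|$ is bounded near $t=-1$. Hence it is a nonconstant harmonic map $\varphi(y)$ on the link. But $\varphi$ is a uniform limit of maps $u(x,\cdot,t)$, and these are null-homotopic since $u(t)$ is continuous at the tip. This contradicts (L1) and proves \eqref{goal}.

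\subsection{\bf Conclusion}
By \eqref{goal} and \eqref{cont}, $T_{\max}=\infty$. The argument of Section~\ref{S4.3} then gives \eqref{sharp} uniformly on $[1,\infty)$. Since $\int_1^\infty\!\int|\partial_tu|^2<\infty$, the translates $u(t_k+\cdot)$ subconverge to a harmonic map $u_\infty$. The convergence is uniform, so $u_\infty$ is homotopic to $u_0$.

If the curvature is nonpositive, we argue as in \cite{Har}. The function $\dist_\sN^2$ is smooth and convex near the diagonal, so $\dist_\sN^2(u,u_\infty)$ is a subsolution as long as it is small. By the maximum principle its supremum is eventually nonincreasing, and hence $u(t)\to u_\infty$.

\section{\bf Finite time singularities}\label{S6}

We now prove (i)$\Rightarrow$(ii) in Theorem~\ref{T2}. Suppose that (ii) fails. Then there are a cone $\sC$ with $n\ge2$ and a nonconstant solution $V$ of \eqref{QH} such that the maps $V(x,\cdot)$ are null-homotopic and
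\begin{equation}\label{V}
\sup x|\nabla V|<\infty,\qquad\limsup_{x\to0}x|\nabla V|<\varepsilon_* .
\end{equation}
Here $\varepsilon_*=\varepsilon_*(n,\sN)$ is a small constant determined below. If (L2) fails, this is clear. If $\varphi:\B\to\sN$ violates (L1), we replace $\B$ by $\B\times S^1$, multiply its metric by a large constant, and put $V(x,y)=\varphi(y)$.

Let $\M=(0,3)\times\B$ with $g=dx^2+f(x)^2g_\B$, where $f>0$ is smooth, $f=x$ on $(0,1]$ and $f=3-x$ on $[2,3)$. We assume that all solutions on $\M$ with data in $\cD$ are global, and derive a contradiction at the tip $x=0$.

\subsection{\bf The linearization}
By \eqref{V} and \eqref{Hardy},
\begin{equation}\label{small}
\big\||\nabla V|\,w\big\|^2\le C_n\varepsilon_*^2\|\nabla w\|^2+C\|w\|^2 .
\end{equation}
The second variation of the Gaussian energy at $V$, on sections $\xi\in H^1_\mu$ of $V^*T\sN$, differs from $\|\nabla\xi\|^2$ by at most $C_\sN\||\nabla V|\xi\|^2$. For small $\varepsilon_*$ it is therefore a closed semibounded form, and the compactly supported smooth sections are a core. The associated Jacobi operator $J$ has compact resolvent. Let $\Pi$ be the orthogonal projection of $L_2(\mu;\R^L)$ onto the finite dimensional span of the eigensections with eigenvalue $\le0$. Let $\kappa$ be the least positive eigenvalue.

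Consider solutions with data in $\cD$ at time $-e^{-\tau_0}$ and energy at most $E_0$. Define $U$ and $\chi$ by \eqref{ss} with $t_0=0$, and put
$$
Z=U-V,\qquad w=\chi Z .
$$
The constants below may depend on $V$ and $E_0$, but not on the solution or on $\tau_0\ge0$.

\begin{lem}\label{step}
There are $\ell\ge2$ and $K\ge1$ such that for every $\eta>0$ the following holds when $\delta>0$ is small enough. If $\tau\ge\tau_0$, $e^{-\tau}\le\delta$ and $\|w(\tau)\|_1\le\delta$, then
$$
\|\Pi w(\tau+\ell)-e^{-\ell J}\Pi w(\tau)\|\le\eta\delta,\qquad
\|w(\tau+\ell)\|_1\le\tfrac14\delta+K\|\Pi w(\tau)\| .
$$
\end{lem}

\begin{proof}
On $\{e^{\tau/2}/4\le x\le e^{\tau/2}/2\}$, the integral of $1+|\nabla U|^2$ with respect to $\mu$ is $O(e^{-3\tau})$. All errors caused by the cut-off are of this form.

(i) \emph{The relative energy.} Integrating by parts and using \eqref{QH}, we find
$$
\mathcal F:=\tfrac12\|\chi\nabla U\|^2-\tfrac12\|\chi\nabla V\|^2
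=\tfrac12\|\nabla w\|^2+\int\chi^2A(V)(\nabla V,\nabla V)\cdot Z\,d\mu+O(e^{-3\tau}).
$$
The boundary term at the tip is $O(x^{n-1})$ and vanishes. By \eqref{normal}, the last integral is at most $C_\sN\||\nabla V|w\|^2$ in absolute value. Put $G=\mathcal F+C_1\|w\|^2+C_1e^{-3\tau}$ with $C_1$ large. For small $\varepsilon_*$, \eqref{small} and \eqref{mono} give
\begin{gather}
\tfrac14\|w\|_1^2\le G\le C\|w\|_1^2+Ce^{-3\tau},\label{G1}\\
G'\le-\tfrac18\|\partial_\tau w\|^2+C\|w\|^2+Ce^{-3\tau}.\label{G2}
\end{gather}
By \eqref{H1}, $G$ is continuous at $\tau_0$.

(ii) \emph{A Pohozaev estimate.} This step prevents a loss of energy at the tip or at infinity. We have
$$
\partial_\tau Z-\cL Z=H:=A(U)(\nabla Z,\nabla Z)+H_1,\qquad|H_1|\le C_\sN\big(|\nabla V||\nabla Z|+|\nabla V|^2|Z|\big).
$$
Let $X$ be a smooth radial vector field, equal to $x\partial_x$ for $x\le1$ and to $-x^{-1}\partial_x$ for $x\ge2$. Since $XU$ is tangent to $\sN$ at $U$, we have $A(U)(\nabla Z,\nabla Z)\cdot XZ=-A(U)(\nabla Z,\nabla Z)\cdot XV$. Thus there is no cubic term in
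$$
|H\cdot XZ|\le C_\sN|X||\nabla V|\big(|\nabla Z|^2+|\nabla V|^2|Z|^2\big).
$$
Integration by parts, again with a boundary term $O(x^{n-1})$, gives
$$
\int\cL w\cdot Xw\,d\mu=\int\mathcal T(\nabla w,\nabla w)\,d\mu,\qquad\mathcal T=\tfrac12(\dv_\mu X)g-\nabla X .
$$
Here $\mathcal T=(\frac{n-1}2-\frac{x^2}4)g$ for $x\le1$, and $\mathcal T=\frac14g+O(x^{-2})$ at infinity. By \eqref{V}, if $\varepsilon_*$ is small, there is a compact annulus $\cK$ outside which $\mathcal T\ge\frac18g$ and $C_\sN|X||\nabla V|\le\frac1{16}$. Testing the equation for $w$ with $Xw$, we obtain
\begin{align*}
\tfrac18\|\nabla w\|^2\le{}&C\|\partial_\tau w\|\|\nabla w\|+\tfrac1{16}\big(\|\nabla w\|^2+\||\nabla V|w\|^2\big)\\
&+C\int_\cK(|\nabla w|^2+|w|^2)\,d\mu+Ce^{-3\tau}.
\end{align*}
Fix $\psi\in C_c^\infty(\sC)$ with $\psi=1$ on $\cK$. Suppose that
\begin{equation}\label{close}
\chi=1\quad\text{and}\quad|w|\le c_0\quad\text{on }{\rm supp}\,\psi,
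\end{equation}
where $c_0=c_0(\sN)$ is small. Testing with $\psi^2w$ then gives $\int_\cK|\nabla w|^2d\mu\le C(\|\partial_\tau w\|^2+\|w\|^2)$. With \eqref{small}, we conclude that
$$
\|\nabla w\|^2\le C(\|\partial_\tau w\|^2+\|w\|^2+e^{-3\tau}).
$$
So at all times at which \eqref{close} holds, \eqref{G1} and \eqref{G2} imply
\begin{equation}\label{G3}
G'\le-cG+C\|w\|^2+Ce^{-3\tau}.
\end{equation}

(iii) \emph{Compactness.} Fix $\ell\ge2$ for the moment. Take any sequence of solutions and times $\sigma_k$ that satisfy the hypotheses with $\delta_k\to0$, and put $\xi_k(s)=w_k(\sigma_k+s)/\delta_k$. By \eqref{G1}, \eqref{G2} and Gronwall's inequality, $\xi_k$ is bounded in $L_\infty(0,\ell;H^1_\mu)\cap H^1(0,\ell;L_2(\mu))$. So a subsequence converges in $C([0,\ell],L_2(\mu))$ to some $\xi$.

On compact sets, the component of $w_k$ normal to $\sN$ at $V$ is $O(|w_k|^2)$. Hence $\xi$ is a section of $V^*T\sN$. The nonlinear remainder in $H$ is locally $O(|w_k|^2+|\nabla w_k|^2)$, which is $O(\delta_k^2)$ in $L_{1,loc}$. Thus $\xi$ is a weak solution of $\partial_s\xi+J\xi=0$ with values in the form domain. It follows that
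\begin{equation}\label{lin}
\xi(s)=e^{-sJ}\xi(0),\qquad\|\xi(s)\|\le e^{-\kappa s}+e^{Cs}\|\Pi\xi(0)\| .
\end{equation}

Moreover $U_k(\sigma_k+s)\to V$ in $H^1_{loc}(\sC)$, uniformly in $s$. As $V$ is smooth, $\varepsilon$-regularity on small cylinders makes the convergence locally smooth for $1\le s\le\ell$. So \eqref{close} holds at these times for large $k$. We integrate \eqref{G2} over $[0,1]$ and \eqref{G3} over $[1,\ell]$, and use \eqref{lin}. This gives
$$
\limsup_k\|\xi_k(\ell)\|_1\le Ce^{-c'\ell}+K(\ell)\|\Pi\xi(0)\|,
$$
where $C$ and $c'>0$ are independent of $\ell$, and no constant depends on the sequence. Choose $\ell$ with $Ce^{-c'\ell}\le\frac15$, and let $K=\max\{1,K(\ell)\}$. The last inequality and \eqref{lin} show that there is no sequence of counterexamples to the lemma.
\end{proof}

\subsection{\bf Choice of the initial datum}
By density, there is a linear map $\iota$ from the range of $\Pi$ to the compactly supported smooth sections of $V^*T\sN$ with $\Pi\iota(a)=a$. For $a$ and $\vartheta>0$ small and $\tau_0$ large, prescribe
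$$
U^a(\cdot,\tau_0)=\pi(V+\iota(a))\quad\text{on }\{\vartheta\le x\le\tfrac12e^{\tau_0/2}\}.
$$
This map equals $V$ near both ends. The maps $V(x,\cdot)$ are uniformly Lipschitz on $\B$ and null-homotopic. By the Arzel\`a--Ascoli theorem, they have uniformly Lipschitz null-homotopies. We use these to extend the datum smoothly, independently of $a$, so that it is constant for $x\le\vartheta/2$ and for $x\ge e^{\tau_0/2}$, and so that $x|\nabla U^a|\le C$.

The resulting maps on $\M$ lie in $\cD$. As $n\ge2$, their energy is bounded by a number $E_0$ independent of $a,\vartheta,\tau_0$. Furthermore
$$
\|w^a(\tau_0)-\iota(a)\|_1\le C\|a\|^2+C\vartheta^{(n-1)/2}.
$$
Take $\ell$ and $K$ from Lemma~\ref{step}. Choose, in this order, $\eta\le1/(8K)$ small, $\delta$ small, $\tau_0\ge\log(1/\delta)$ large and $\vartheta$ small. Then the lemma applies to all numbers in $(0,\delta]$, and for $\|a\|\le3\eta\delta$ we have
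$$
\|w^a(\tau_0)\|_1\le\delta,\qquad\|\Pi w^a(\tau_0)-a\|\le\eta\delta .
$$

Put $\tau_j=\tau_0+j\ell$, $\delta_j=2^{-j}\delta$ and $p_j(a)=\Pi w^a(\tau_j)$. Note that $e^{-\tau_j}\le\delta_j$. Let $\Gamma$ be the restriction of $e^{-\ell J}$ to the range of $\Pi$, so that $\|\Gamma^{-1}\|\le1$. Let $e_j(a)$ be the nearest point to $p_{j+1}(a)-\Gamma p_j(a)$ in the closed ball of radius $\eta\delta_j$.

All the solutions are global by assumption, so $p_j$ and $e_j$ are continuous by Theorem~\ref{T1}. Hence
$$
a\longmapsto a-p_0(a)-\sum_{i\ge0}\Gamma^{-i-1}e_i(a)
$$
maps the ball $\|a\|\le3\eta\delta$ continuously into itself. By Brouwer's theorem it has a fixed point $a$. We claim that for this $a$ and all $j$,
$$
\|w^a(\tau_j)\|_1\le\delta_j,\qquad p_j=-\sum_{i\ge j}\Gamma^{j-i-1}e_i .
$$
This holds for $j=0$. If it holds for $j$, the first estimate of Lemma~\ref{step} gives $e_j=p_{j+1}-\Gamma p_j$, and the formula for $p_{j+1}$ follows. Since $\|p_j\|\le2\eta\delta_j$, the second estimate gives $\|w^a(\tau_{j+1})\|_1\le(\frac14+2K\eta)\delta_j\le\delta_{j+1}$.

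Consequently $U^a(\tau_j)\to V$ in $L_{2,loc}(\sC)$. On the other hand, the solution is continuous at the tip at time $0$, so $U^a(\tau_j)$ converges pointwise to a constant. As $V$ is not constant, this is a contradiction. So some smooth initial map on $\M$, constant near the tips, has $T_{\max}<\infty$. The proof of Theorem~\ref{T2} is complete.

\section{\bf Examples of targets}\label{S7}

Let $V$ be a map as in (L1) or (L2). In the first case, let $\mu$ be the Riemannian volume. Then $V$ lifts to $\tN$, and we denote the lift by $V$ as well.

The lift has bounded image (compare \cite[Lemma~3.1]{LS}). This needs proof only for a quasi-harmonic cone. The flow $v=V(z/\sqrt{-t})$ has bounded gradient on $\{\frac12<x<2\}$, so $\partial_tv$ is bounded on $\{x=1\}$. Hence the curves $x\mapsto V(x,y)$, $x\ge1$, have uniformly bounded length.

For any vector field $Y$ on $\tN$, we can therefore integrate $\dv_\mu\langle Y\circ V,dV\rangle$ without boundary terms. With $e_i$ an orthonormal frame, we get
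\begin{equation}\label{stat}
\int\sum_i\big\langle\nabla_{dV(e_i)}Y,\,dV(e_i)\big\rangle\,d\mu=0 .
\end{equation}

\subsection{\bf Proof of Corollary~\ref{C}(a)}
Under the hypothesis, \eqref{stat} shows that $V$ is constant. For gradients of convex functions this is Gordon's argument \cite{Gor}. General fields of this kind appear in control theory \cite{Yao}. In nonpositive curvature we take the gradient of the squared distance from a point. This covers $\R^3$, $\mathbb H^3$ and $\mathbb H^2\times\R$.

Three aspherical geometries remain; for related examples without harmonic $2$-spheres, see \cite[Section~4]{CHN}. Up to scale, the metrics of ${\rm Nil}$ and $\widetilde{\rm SL}_2(\R)$ are
$$
d\rho^2+\sigma'(\rho)^2d\vartheta^2+(dz-k\sigma(\rho)\,d\vartheta)^2,\qquad\sigma=\tfrac12\rho^2\ \text{ or }\ \cosh\rho-1,
$$
with $k$ constant. Take $Y=(\sigma/\sigma')\partial_\rho+z\partial_z$. The form $dz-k\sigma\,d\vartheta$ equals its own Lie derivative along $Y$. The Lie derivative of the base metric is positive definite, because $\sigma/\sigma'$ is $\rho/2$ or $\tanh(\rho/2)$. For ${\rm Sol}$, with metric $e^{2z}da^2+e^{-2z}db^2+dz^2$, the field $a\partial_a+b\partial_b+\varepsilon z\partial_z$ works on $\{|z|<1/\varepsilon\}$.

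Finally we show that ${\rm Nil}$, with $k=1$, is not convex supporting. The $z$-axis is a geodesic. For $2H=2\pi+\pi R^2$, its points $\pm H$ are also joined by a rotationally symmetric family of geodesics, along which
$$
\rho=2R\sin(s/2),\qquad z=-H+s+\tfrac12R^2(s-\sin s),\qquad0\le s\le2\pi .
$$
These pass through all points with $\rho=1$ and $z=\pm(H-\varepsilon_H)$, where $\varepsilon_H\to0$ as $H\to\infty$.

Fix a large $H$, and suppose that $f$ is strictly convex on a sufficiently large ball. Let $m(p,H)$ be the larger of the values of $f$ at the two vertical translates of $p$ by $\pm H$. By convexity and the left invariance of the metric, $m(pe,H-\varepsilon_H)\le m(p,H)$ for every group element $e$ with $\rho=1$ and $z=0$. Apply this four times, going around a unit square in either direction. The product of the four elements is the point $\pm1$ of the axis. So, on the axis,
$$
f\big(\pm(H+1-o(1))\big)\le\max\{f(H),f(-H)\}.
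$$
This contradicts strict convexity along the axis.

\subsection{\bf Proof of Corollary~\ref{C}(b)}
A nonconstant contractible closed geodesic violates (L1). Suppose that there is none. Then $\pi_2(\sN)=0$, so $\tN$ is a plane. We use curve shortening, as in \cite{BGL}, together with the avoidance argument for weak set flows (see \cite{HW}).

Assume that $V$ is not constant. Let $K\subset\tN$ be the support of the push-forward of $|\nabla V|^2\mu$. It is compact and nonempty, and has the following property.
\begin{itemize}
\item[($*$)] If $f|_K$ has a local maximum at $p$, then $\nabla^2f(p)$ is not positive definite.
\end{itemize}
Otherwise, make the maximum strict by subtracting a small multiple of $\dist^2(\cdot,p)$. Compose with a smooth convex nondecreasing function that vanishes exactly on $(-\infty,f(p)-\varepsilon]$, and cut off. We obtain a function whose Hessian is nonnegative on $K$ and positive definite near $p$. Its gradient contradicts \eqref{stat}.

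Let $\gamma_t$ be the curve shortening flow of a smooth Jordan curve enclosing $K$. Since $\tN$ has bounded geometry, comparison with small circles keeps $\gamma_t$ in a compact set on bounded time intervals. By Grayson's theorem \cite{Gra}, $\gamma_t$ stays embedded, and either shrinks to a point in finite time or exists for all time.

In the second case the length is bounded above, and the geodesic curvature satisfies $\int k_g^2\,ds\to0$ along a sequence of times. Along this sequence the length is also bounded below, by the Gauss--Bonnet formula. After deck transformations, a subsequence converges in $C^1$ to a closed geodesic of $\tN$, which is excluded. So $\gamma_t$ shrinks to a point in finite time, and $\dist(\gamma_t,K)$ takes arbitrarily small values.

Fix $b>2\sup|K_\sN|$, where $K_\sN$ is the Gauss curvature. Consider the first time at which $e^{bt}\dist(\gamma_t,K)$ reaches a given small positive value. Let $p\in K$ and $q\in\gamma_t$ realize the distance $D$ at this time. The curvature of $\gamma_t$ at $q$, in the direction of $p$, is then at least $bD$.

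Take a short arc tangent to $\gamma_t$ at $q$, with curvature $bD/2$ in that direction. It lies on the far side of $\gamma_t$. The distance $\rho$ from this arc is smooth near $p$, and $\rho\ge D=\rho(p)$ on $K$ near $p$. By the Riccati equation, the level curve of $\rho$ through $p$ has curvature at least $bD/2-D\sup|K_\sN|>0$ in the direction of $\nabla\rho$. Hence $f=(\rho-D)^2-\rho$ has positive definite Hessian at $p$, while $f|_K$ has a local maximum there. This contradicts ($*$). So (L1) and (L2) hold, and Theorem~\ref{T2} applies.

\end{document}
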